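\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The box complex criterion for zero-sums]{A short proof of the box complex criterion\\ for zero-sum hyperedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frick et al.\ extended the Erd\H os--Ginzburg--Ziv theorem to hypergraphs: if $p$ is prime and the box complex of a $p$-uniform hypergraph has no $\Z/p$-equivariant map to $S^{2p-3}$, then every $\Z/p$-coloring of the vertices produces a zero-sum hyperedge. Their argument passes through doubly stochastic matrices and Hall's marriage theorem. We give a short direct proof that quotes no theorem of combinatorics or topology. Given a coloring without zero-sum hyperedges, we write down an equivariant map in three lines and verify it by counting nonzero coordinates.
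\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:intro}

Among any $2n-1$ elements of $\Z/n$, repetitions allowed, there are $n$ that add up to zero. This theorem of Erd\H os, Ginzburg, and Ziv (EGZ)~\cite{EGZ61} is the starting point of zero-sum Ramsey theory; see~\cite{AD93} for several proofs and~\cite{Car96} for a survey. Frick, Lehmann Duke, McNamara, Park-Kaufmann, Raanes, Simon, Thornburgh, and Wellner~\cite{FLM23} showed that its prime case is an instance of a topological statement about arbitrary uniform hypergraphs, parallel to the topological lower bounds for chromatic numbers~\cite{Lov78, AFL86, Kri92}. The purpose of this note is to give a simpler proof of that statement.

\subsection{The Box Complex Criterion}

Let $p$ be a prime and let $H$ be a $p$-uniform hypergraph on a finite set~$V$. Given a \textbf{$\Z/p$-coloring} $c\colon V\to\Z/p$, the \textbf{sum} of a hyperedge $e$ is $\sum_{v\in e}c(v)$, and $e$ is \textbf{zero-sum} if this vanishes.

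Write a subset of $V\times\Z/p$ as $\sigma=\bigcup_{j\in\Z/p}(A_j\times\{j\})$, and call $A_0,\dots,A_{p-1}$ its \textbf{parts}. The \textbf{box complex} $B(H)$ is the simplicial complex of all $\sigma$ for which every choice of one vertex from each part gives a hyperedge of~$H$. An element $g\in\Z/p$ acts on it by $(v,j)\mapsto(v,j+g)$. The condition on $\sigma$ is vacuous when some part is empty. It is common to require the parts to be pairwise disjoint in that case as well. This gives an invariant subcomplex, to which the map constructed below restricts, so our proof covers both conventions.

Put $\zeta=e^{2\pi\sqrt{-1}/p}$, and let $1\in\Z/p$ act on $\C^{p-1}$ and its unit sphere $S^{2p-3}$ by multiplying the $k$-th coordinate by~$\zeta^k$. The criterion reads as follows (see Section~\ref{sec:proof} for the proof):

\begin{thm}[{\cite[Theorem 1.1]{FLM23}}]
\label{thm:main}
Suppose that $p\ge2$ is prime and that $H$ is a $p$-uniform hypergraph whose box complex admits no continuous $\Z/p$-equivariant map to~$S^{2p-3}$. Then every $\Z/p$-coloring of $H$ has a zero-sum hyperedge.
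\end{thm}

As shown in~\cite{FLM23}, Theorem~\ref{thm:main} combines with Borsuk--Ulam type theorems to give the EGZ theorem and its extension to Kneser hypergraphs of large colorability defect.

\subsection{Comparison with Earlier Arguments}

The proof in~\cite{FLM23} maps $B(H)$ to an auxiliary complex, whose faces are the subsets of $\Z/p\times\Z/p$ that contain the graph of no permutation, and then takes row and column sums. Its decisive step is that a doubly stochastic matrix has a permutation in its support, which is quoted there as a consequence of Hall's marriage theorem~\cite{Hal35}.

There is a second route, although we have not seen it recorded. Alishahi~\cite[Theorem~1]{Ali17}, extending a theorem of Meunier~\cite{Meu14}, finds large complete $p$-partite subhypergraphs with rainbow parts in any properly colored hypergraph whose box complex has large index. Theorem~\ref{thm:main} follows on applying the Cauchy--Davenport theorem to these parts. Here the work lies in Alishahi's theorem, which rests on generalizations of the $\Z/p$-Tucker lemma.

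The proof below needs no auxiliary complex, no matching theorem, and no Tucker-type lemma. Our map records which parts of a face are nonempty or, once all of them are, which parts carry more than one color. This leaves the faces with exactly one color in each part. Regard these colors as masses placed at the points of~$\Z/p$. In the absence of zero-sum hyperedges the total mass is nonzero, so there is a center of mass, and the map records that.

Several ingredients are borrowed. Our only lemma is the easy two-element case of the Cauchy--Davenport theorem, familiar from the classical proof of the EGZ theorem (see~\cite{EGZ61, AD93}). Defining an equivariant map by cases on a barycentric subdivision is the method of Matou\v sek~\cite{Mat04} and Ziegler~\cite{Zie02}. The closest such map is Meunier's~\cite{Meu14}, which also distinguishes whether some part is empty. Finally, testing with a vector that has a zero coordinate, and so can be constant only by vanishing, is the device behind the constraint method of Blagojevi\'c, Frick, and Ziegler~\cite{BFZ14}. It is used for a different theorem in~\cite[Section~6]{FLM23}.

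\section{Background: Subdivisions and the Regular Representation}
\label{sec:background}

The \textbf{barycentric subdivision} of a simplicial complex has the nonempty faces as its vertices and the chains of nonempty faces as its simplices. Thus an equivariant assignment of vectors to the nonempty faces of $B(H)$ extends, linearly on each chain, to a continuous equivariant map on~$B(H)$.

Let $\C[\Z/p]$ be the complex vector space with basis $u_j$, $j\in\Z/p$, and action $g\cdot u_j=u_{j+g}$. Real and imaginary parts of vectors are taken coordinatewise, and a vector is \textbf{constant} if its $p$ coordinates are equal. The linear map
\[
P\colon\C[\Z/p]\to\C^{p-1},\qquad u_j\mapsto(\zeta^{j},\zeta^{2j},\dots,\zeta^{(p-1)j}),
\]
is equivariant. It lists the nontrivial Fourier coefficients of a vector, so its kernel consists of the constant vectors.

\section{Proof of Theorem~\ref{thm:main}}
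\label{sec:proof}

We begin with the classical fact about sumsets mentioned above.

\begin{lem}
\label{lem:sumset}
Let $p$ be prime and let $C_0,\dots,C_{p-1}\subseteq\Z/p$ be nonempty. If at least $p-1$ of these sets have two or more elements, then $C_0+\dots+C_{p-1}=\Z/p$.
\end{lem}

\begin{proof}
Start with $S=\{0\}$ and add the sets $C_j$ one at a time; the size of $S$ never drops. If $S\ne\Z/p$ and $C_j$ contains $a\ne b$, then $S+a\ne S+b$ because $b-a$ generates~$\Z/p$, and so $|S+C_j|>|S|$. Hence $|S|$ reaches~$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $c$ is a $\Z/p$-coloring with no zero-sum hyperedge. Call a face of $B(H)$ \textbf{full} if none of its parts is empty, and call a part \textbf{mixed} if it contains vertices of different colors. For a full face, each element of $c(A_0)+\dots+c(A_{p-1})$ is the sum of a hyperedge and is therefore nonzero. By Lemma~\ref{lem:sumset}, a full face thus has at most $p-2$ mixed parts. If a full face $\sigma$ has none, then each $A_j$ has a single color $c_j$, and since $\sum_j c_j\neq0$ we may form the \textbf{center of mass}
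\[
s(\sigma)=\frac{\sum_j j\,c_j}{\sum_j c_j}\in\Z/p.
\]
Shifting the parts by $g$ adds $g$ to $s(\sigma)$. The following assignment of vectors to nonempty faces is therefore equivariant:
\[
f(\sigma)=
\begin{cases}
\sqrt{-1}\,\sum_{j\colon A_j\ne\emptyset}u_j & \text{if $\sigma$ is not full,}\\[3pt]
\sum_{j\colon A_j\text{ mixed}}u_j & \text{if $\sigma$ is full and has a mixed part,}\\[3pt]
u_{s(\sigma)} & \text{if $\sigma$ is full and has no mixed part.}
\end{cases}
\]
Extend it over the barycentric subdivision to a map $f\colon B(H)\to\C[\Z/p]$.

We claim that no value $f(x)$ is constant. It is a convex combination of the vectors $f(\sigma)$ along some chain of faces. These vectors are nonzero and have nonnegative real and imaginary parts, so $f(x)\ne0$. The non-full faces of the chain are nested, so they have an empty part at a common index. Hence $\operatorname{Im}f(x)$ has a zero coordinate. The full faces of the chain are also nested, so their mixed parts occupy at most $p-2$ indices in total, while those with no mixed part all have the same colors $c_j$ and thus the same center of mass. This accounts for at most $p-1$ indices, so $\operatorname{Re}f(x)$ has a zero coordinate too. If $f(x)$ were constant, its real and imaginary parts would therefore both vanish, and the claim follows.

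Thus $x\mapsto Pf(x)/\|Pf(x)\|$ is a continuous equivariant map $B(H)\to S^{2p-3}$, contrary to the hypothesis.
\end{proof}

We close with two comments on the reach of the argument.

\begin{rem}
\label{rem:all-sums}
The same proof gives more: under the hypothesis of Theorem~\ref{thm:main}, either some hyperedge is monochromatic or \emph{every} element of $\Z/p$ is the sum of a hyperedge. Indeed, suppose that both fail. Lemma~\ref{lem:sumset} still bounds the number of mixed parts of a full face by $p-2$. For a full face $\sigma$ with no mixed part, the word $c_0c_1\cdots c_{p-1}$ is not constant, so its $p$ cyclic rotations are distinct. Let $s(\sigma)$ be the index at which the lexicographically least rotation begins, and continue as before. This stronger conclusion can also be deduced from~\cite[Theorem~1]{Ali17}.
\end{rem}

\begin{rem}
\label{rem:groups}
Frick et al.\ also prove a variant of Theorem~\ref{thm:main} for arbitrary finite groups, with linear maps in place of continuous ones~\cite[Theorem~3.1]{FLM23}, and derive Olson's theorem~\cite{Ols76} from it. We do not reprove that variant: our argument uses that $\Z/p$ is a field, and our map is linear only after subdivision.
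\end{rem}

\begin{thebibliography}{99}

\bibitem{Ali17} M. Alishahi. Colorful subhypergraphs in uniform hypergraphs. \emph{Electron. J. Combin.}, Vol. 24, No. 1 (2017) P1.23. Theorem numbers refer to arXiv:1605.06701.

\bibitem{AD93} N. Alon and M. Dubiner. Zero-sum sets of prescribed size. In \emph{Combinatorics, Paul Erd\H os is Eighty, Vol. 1}, J\'anos Bolyai Math. Soc., Budapest (1993) 33--50.

\bibitem{AFL86} N. Alon, P. Frankl, and L. Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.}, Vol. 298 (1986) 359--370.

\bibitem{BFZ14} P. V. M. Blagojevi\'c, F. Frick, and G. M. Ziegler. Tverberg plus constraints. \emph{Bull. London Math. Soc.}, Vol. 46 (2014) 953--967.

\bibitem{Car96} Y. Caro. Zero-sum problems -- A survey. \emph{Discrete Math.}, Vol. 152 (1996) 93--113.

\bibitem{EGZ61} P. Erd\H os, A. Ginzburg, and A. Ziv. Theorem in the additive number theory. \emph{Bull. Res. Council Israel Sect. F}, Vol. 10 (1961) 41--43.

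\bibitem{FLM23} F. Frick, J. Lehmann Duke, M. McNamara, H. Park-Kaufmann, S. Raanes, S. Simon, D. Thornburgh, and Z. Wellner. Topological methods in zero-sum Ramsey theory. arXiv:2310.17065 (2023).

\bibitem{Hal35} P. Hall. On representatives of subsets. \emph{J. London Math. Soc.}, Vol. 10 (1935) 26--30.

\bibitem{Kri92} I. K\v r\'\i\v z. Equivariant cohomology and lower bounds for chromatic numbers. \emph{Trans. Amer. Math. Soc.}, Vol. 333 (1992) 567--577.

\bibitem{Lov78} L. Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A}, Vol. 25 (1978) 319--324.

\bibitem{Mat04} J. Matou\v sek. A combinatorial proof of Kneser's conjecture. \emph{Combinatorica}, Vol. 24 (2004) 163--170.

\bibitem{Meu14} F. Meunier. Colorful subhypergraphs in Kneser hypergraphs. \emph{Electron. J. Combin.}, Vol. 21, No. 1 (2014) P1.8. arXiv:1306.1112.

\bibitem{Ols76} J. E. Olson. On a combinatorial problem of Erd\H os, Ginzburg, and Ziv. \emph{J. Number Theory}, Vol. 8 (1976) 52--57.

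\bibitem{Zie02} G. M. Ziegler. Generalized Kneser coloring theorems with combinatorial proofs. \emph{Invent. Math.}, Vol. 147 (2002) 671--691.

\end{thebibliography}

\end{document}
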